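\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal C}
\newcommand{\calV}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\newcommand{\mex}{\mu_{\mathrm{expl}}}
\newcommand{\mlog}{\mu_{\log}}
\newcommand{\ghub}{\gamma_{\mathrm{hub}}}

\title{The polylogarithmic growth regime in degree-dependent first passage percolation on spatial random graphs}
\author{Claude}
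\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first passage percolation on scale-free spatial random graphs, where the time to cross an edge is an iid variable times the $\mu$-th power of the product of the weights of its endpoints. Komj\'athy, Lapinskas, Lengler and Schaller found a phase in which the transmission time from $0$ to $x$ is at most $(\log|x|)^{\Delta_0+o(1)}$, and conjectured that their exponent $\Delta_0$ is sharp.

We decide this conjecture for all parameters. It is true if $\mu\ge\alpha\mex$, where $\alpha$ is the long-range parameter and $\mex$ the explosion threshold, and false in the rest of the phase. We prove upper and lower bounds in terms of one deterministic variational problem, and these bounds match for almost every choice of the parameters. The resulting exponent exceeds $1$, and tends to $1$ linearly at the explosion threshold. The lower bound also gives the exponent of graph distances in scale-free percolation for all $\tau>3$ and $\alpha\in(1,2)$.
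\end{abstract}

\section{Introduction}

In one-dependent first passage percolation (1-FPP), an edge $xy$ of a vertex-weighted graph is crossed in time $L_{xy}(W_xW_y)^\mu$. The variables $L_{xy}$ are iid, and the weight $W_x$ is proportional to the expected degree of $x$, so the exponent $\mu$ slows the process down at hubs. On spatial graphs with degree exponent $\tau\in(2,3)$, the transmission time $d_\calC(0,x)$ may be bounded, polylogarithmic, strictly sublinear polynomial, or linear in $|x|$ \cite{KLL,KLLS,KLLS2}. These works determine the growth exponent in all phases but the polylogarithmic one. There, \cite[Theorem 1.4]{KLLS} gives the upper bound $(\log|x|)^{\Delta_0+o(1)}$, and the matching lower bound is left as a conjecture. This phase is the subject of the present paper. Table~\ref{tab} lists our results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
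\hline
Degrees & Parameters & Exponent of $\log|x|$\\\hline\hline
$\tau\in(2,3)$ & $\alpha<2$, $\mu\ge\alpha\mex$ & equal to $\Delta_0$\\\cline{2-3}
 & $\mex<\mu<\min\{\alpha,2\}\mex$ & less than $\Delta_0$; equal to $\Delta_\star$ almost everywhere\\\cline{2-3}
 & $\mu\downarrow\mex$ & $1+\Theta(\mu-\mex)$\\\cline{2-3}
 & $\alpha\ge2$, $\mu\uparrow\mlog$ & $\Theta(1/(\mlog-\mu))$\\\hline
$\tau>3$ & $\alpha<2$, graph distance & $1/\log_2(2/\alpha)$\\\hline
\end{tabular}
\caption{The polylogarithmic phase. The thresholds and $\Delta_0$ are given in \eqref{eq:thresholds}--\eqref{eq:Delta0}, and $\Delta_\star$ in Definition~\ref{def:plan}.}\label{tab}
\end{table}

\medskip\textbf{Bridges through a hub.}
Suppose that $\pr(L\le r)\asymp r^\beta$ near $0$, and put $V=|x|^d$. The construction in \cite{KLLS} joins a ball around $0$ to a ball around $x$ by one long cheap edge and then recurses in the two balls. For large $\alpha$, these balls need volume $V^{(\tau-1+\mu\beta)/2}$. One can do better by using a single heavy vertex twice. The heaviest vertex within distance $|x|$ of $0$ has weight about $V^{1/(\tau-1)}$. It is adjacent to a constant fraction of the vertices of weight $V^{(\tau-2)/(\tau-1)}$ in that region, and each such edge has bounded cost with probability about $V^{-\mu\beta}$. A ball of volume $V^{\tau-2+\mu\beta}$ contains about $V^{\mu\beta}$ of these vertices. So balls of this smaller volume around $0$ and $x$ both send a cheap edge to the hub. This bridge is not optimal in general either: close to explosion, long chains of hubs on many scales beat it.

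\medskip\textbf{New methodology: optimising over all travel plans.}
Instead of guessing the best bridge, we describe all bridges at once. A \emph{plan} lists the logarithmic weights and lengths along a broken path, subject to inequalities which say that none of its sub-patterns is too rare to occur. Janson's inequality shows that a plan with some slack can be found in the graph, and iterating it gives a cheap path. Conversely, a first moment bound over all sub-patterns shows that every cheap path is itself a plan, up to a small error. Thus one optimisation problem governs both bounds.

\medskip\textbf{Related work: polylogarithmic distances in other models.}
For long-range percolation with $\alpha\in(1,2)$, Biskup \cite{Bis} identified the exponent $1/\log_2(2/\alpha)$; see also \cite{BL}. The recursive filling of gaps comes from his work, and its adaptation to 1-FPP from \cite{KLLS}. Induction on the longest edge of a path was used for lower bounds in \cite{Tra,Bis2,LLPS}, and Proposition~\ref{prop:dimlower} is a deterministic, weighted version of that idea. The same exponent occurs in long-range FPP \cite{CD}. For scale-free percolation with $\tau>3$ it was proved to be correct when $\alpha<(\tau-1)/2$ by Hao and Heydenreich \cite{HH}, and when $\alpha<\tau-2$ by Lakis, Lengler, Petrova and Schiller \cite{LLPS}. More recently, \cite{BKLLS} added a distance-dependent penalty to 1-FPP, and \cite{CDK} studied a complete-graph model in which large weights speed up transmission. Testing all sub-patterns of a pattern is the classical principle behind thresholds for small subgraphs \cite[Chapter 3]{JLR}.

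\subsection{Graph Models}

We work with the models of \cite{KLLS}, which originate in \cite{DHH,BKL}.

\begin{definition}[SFP, IGIRG, GIRG]
Fix $d\ge1$, $\tau>2$ and $\alpha\in(1,\infty]$. The vertex set $\calV$ is $\Z^d$ in scale-free percolation (SFP), and a unit-rate Poisson process on $\R^d$ in the infinite geometric inhomogeneous random graph (IGIRG). Vertices carry iid weights $W_v\ge1$ with $\pr(W>w)=\ell(w)w^{-(\tau-1)}$, where $\ell$ is slowly varying. Given the weighted vertices, each pair $yz$ forms an edge independently with probability $h(y-z,W_y,W_z)$. If $\alpha<\infty$, we require
\begin{equation}\label{eq:h}
\underline c\,\min\{1,ww'/|z|^d\}^\alpha\le h(z,w,w')\le\overline c\,\min\{1,ww'/|z|^d\}^\alpha .
\end{equation}
If $\alpha=\infty$, we require $h=0$ for $ww'<c'|z|^d$ and $h\ge\underline c$ for $ww'\ge c''|z|^d$. All these constants are positive. The finite GIRG $G_n$ is the subgraph of IGIRG induced by the cube $Q_n$ of volume $n$ centred at $0$.
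\end{definition}

\begin{definition}[1-FPP]
An edge $yz$ has cost $\calC(yz)=L_{yz}(W_yW_z)^\mu$, where $\mu\ge0$ and the $L_{yz}\ge0$ are iid, independent of the graph, with distribution function $F_L$. We write $d_\calC(y,z)$ for the infimum of the total cost over paths from $y$ to $z$. We assume that for some $\beta,c_1,c_2,t_0>0$,
\begin{equation}\label{eq:L}
c_1r^\beta\le F_L(r)\le c_2r^\beta\qquad\text{for }r\in[0,t_0].
\end{equation}
\end{definition}

Let $\pr_x$ denote the law given $0,x\in\calV$; for IGIRG this means that the two points are added to the Poisson process. For $\tau\in(2,3)$ we use two known facts \cite[Section 1.1 and Claim 6.2]{KLLS}. There is almost surely a unique infinite component $\calC_\infty$, and
\begin{equation}\label{eq:positive}
\inf_x\pr_x(0,x\in\calC_\infty)>0.
\end{equation}

\subsection{Results}

For $\tau\in(2,3)$ and $\gamma\in(0,1)$, put
\begin{equation}\label{eq:thresholds}
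\mex:=\frac{3-\tau}{2\beta},\qquad \mlog:=2\mex,\qquad D(\gamma):=\frac1{\log_2(1/\gamma)} .
\end{equation}
The \emph{polylogarithmic phase} consists of the parameters with $\tau\in(2,3)$ and $\mu>\mex$ for which $\alpha<2$ or $\mu<\mlog$. The exponent of \cite{KLLS} is
\begin{equation}\label{eq:Delta0}
\Delta_0:=D\big(\min\{\alpha,\tau-1+\mu\beta\}/2\big).
\end{equation}
To define the new exponent, write
\[
\nu:=\frac{\tau-1}2,\qquad b:=\mu\beta,\qquad \bp:=(\nu,b,\alpha),\qquad \psi(u,s):=bu+\alpha(s-u)_+,
\]
with $\infty\cdot0=0$. Note that $\mu/\mex=b/(1-\nu)$.

\begin{definition}[Plans]\label{def:plan}
A \emph{$\bp$-plan} has \emph{stations} $i=0,\dots,n$, each with numbers $\phi_i\in\R$ and $u_i\ge0$, and \emph{steps} $k=1,\dots,n$. Step $k$ goes from station $k-1$ to station $k$ and has a length $s_k\in(0,1]$. A set $\Gamma$ of steps, all of length less than $1$, are called \emph{gaps}, and the other steps are \emph{links}. With
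\[
\phi_i^\pm:=\phi_i\pm\nu u_i,\qquad s_{i,j}:=\max_{i<k\le j}s_k,\qquad \psi_k:=\psi(u_{k-1}+u_k,s_k),
\]
we require:
\begin{itemize}
\item[(P1)] $\phi_0=0$, $\phi_n=1$, and $[\phi_i^-,\phi_i^+]\subseteq[0,1]$ for all $i$;
\item[(P2)] $\phi_j^+-\phi_i^-\le s_{i,j}$ for all $i<j$;
\item[(P3)] $\phi_k^+-\phi_{k-1}^-\le s_k-\psi_k$ for every link $k$.
\end{itemize}
The \emph{dimension} of the plan is $\inf\{\Delta>0:\sum_{k\in\Gamma}s_k^\Delta\le1\}$. We let $\Delta_\star(\bp)$ be the infimum of the dimensions of all $\bp$-plans, with $\inf\emptyset=\infty$.
\end{definition}

The definition can be read as follows. In a region of volume $V$, station $i$ is a vertex of weight $V^{u_i}$ and step $k$ covers distance $V^{s_k/d}$. A link is a cheap edge, which is present with probability $V^{-\psi_k}$, and a gap is left to the recursion. There are $V^{\phi_i^-}$ reachable candidates for station $i$, which is the number of vertices of that weight in volume $V^{\phi_i^+}$. Condition (P2) says that the descendants of one candidate cannot fill more volume than their steps can cover.

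Decreasing a coordinate of $\bp$ relaxes (P1)--(P3). Hence $\Delta_\star$ is non-decreasing in each coordinate, and the limits
\[
\Delta_\star^-:=\lim_{\lambda\uparrow1}\Delta_\star(\lambda\bp),\qquad \Delta_\star^+:=\lim_{\lambda\downarrow1}\Delta_\star(\lambda\bp)
\]
exist and satisfy $\Delta_\star^-\le\Delta_\star(\bp)\le\Delta_\star^+$.

\begin{theorem}[The exponent]\label{thm:main}
Consider 1-FPP on IGIRG or SFP in the polylogarithmic phase. For every $\eps>0$,
\[
\lim_{|x|\to\infty}\pr_x\Big((\log|x|)^{\Delta_\star^--\eps}\le d_\calC(0,x)\le(\log|x|)^{\Delta_\star^++\eps}\ \Big|\ 0,x\in\calC_\infty\Big)=1 .
\]
On each ray $\{\lambda\bp:\lambda>0\}$, all but countably many points satisfy $\Delta_\star^-=\Delta_\star^+$. In particular, $d_\calC(0,x)=(\log|x|)^{\Delta_\star(\bp)+o(1)}$ in conditional probability for Lebesgue-almost every $(\tau,\alpha,\mu)$ in the phase.
\end{theorem}

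The next theorem has no exceptional set. Together with Theorem~\ref{thm:main}, it shows that the conjecture of \cite{KLLS} holds if and only if $\mu\ge\alpha\mex$. Let
\[
\ghub:=\min\Big\{\frac{\alpha(\tau-2)+\mu\beta}{\tau-1},\ \tau-2+\mu\beta\Big\}.
\]

\begin{theorem}[Explicit values and bounds]\label{thm:explicit}
In the polylogarithmic phase the following hold.
\begin{itemize}
\item[(i)] If $\mu\ge\alpha\mex$, then $\Delta_\star^-=\Delta_\star^+=\Delta_0=D(\alpha/2)$.
\item[(ii)] If $\mu<\alpha\mex$, then $1<D(\mu/\mlog)\le\Delta_\star^-\le\Delta_\star^+\le D(\ghub)<\Delta_0$.
\item[(iii)] There is $C=C(\tau,\beta)$ such that $\Delta_\star^+\le1+C(\mu-\mex)$ whenever $\mu-\mex\le1/C$.
\end{itemize}
\end{theorem}

For example, take $\tau=2.3$, $\alpha=5$, $\beta=1$ and $\mu=0.5$, the parameters simulated in \cite[Figure 1(c)]{KLLS}. Then $\Delta_0\approx6.58$, whereas $2.06\le\Delta_\star^-\le\Delta_\star^+\le3.11$.

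\subsubsection{Limit Cases and Extensions}

\begin{theorem}[Finite variance]\label{thm:finitevar}
Consider IGIRG or SFP with $\tau>3$, $\alpha\in(1,2)$ and $\mu\ge0$, and assume only the upper bound in \eqref{eq:L}. For every $\eps>0$,
\[
\lim_{|x|\to\infty}\pr_x\big(d_\calC(0,x)\ge(\log|x|)^{D(\alpha/2)-\eps}\big)=1.
\]
\end{theorem}

The choice $L\equiv1$, $\mu=0$ gives the graph distance. SFP with all nearest-neighbour edges contains long-range percolation, so by \cite{Bis} its graph distances are $(\log|x|)^{D(\alpha/2)+o(1)}$ for all $\tau>3$. This closes the range $3<\tau\le\alpha+2$ left by \cite{LLPS}. Work in progress on this exponent is announced in \cite{KLLS}; we have not found a published version.

\begin{corollary}\label{cor:ext}
Let $\tau\in(2,3)$.
\begin{itemize}
\item[(i)] If $\mu=\mex$, then $d_\calC(0,x)\le(\log|x|)^{1+o(1)}$ in probability, given $0,x\in\calC_\infty$.
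\item[(ii)] If $\alpha\ge2$ and $\mu\ge\mlog$, then $d_\calC(0,x)$ exceeds every fixed power of $\log|x|$ with probability tending to one.
\item[(iii)] The bounds of Theorem~\ref{thm:main} hold in $G_n$ as $n\to\infty$, with $\log n$ in place of $\log|x|$, for two uniform vertices conditioned to lie in the largest component.
\end{itemize}
\end{corollary}

\subsection{Discussion}

\textbf{No gap at the explosion threshold.}
The exponent $\Delta_0$ stays bounded away from $1$ as $\mu\downarrow\mex$. It is observed in \cite[Section 1.3]{KLLS} that, for $\alpha>2$, either $\Delta_0$ is not sharp or the growth jumps from stretched exponential to explosive. Theorem~\ref{thm:explicit}(iii) shows that the exponent makes no such jump. Since $D(\ghub)$ also stays bounded away from $1$, the hub bridge is not optimal near $\mex$.

\medskip\textbf{What remains open.}
For $\mu<\alpha\mex$ we have no closed formula for $\Delta_\star$. We also do not prove that $\Delta_\star$ is continuous there. At a jump, if one exists, Theorem~\ref{thm:main} only places the exponent between the two one-sided limits.

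\medskip\textbf{Organisation.}
Section~\ref{sec:plans} analyses the variational problem and contains no probability. Section~\ref{sec:lower} turns cheap paths into plans, and Section~\ref{sec:upper} finds plans in the graph. In Section~\ref{sec:end} we attach the endpoints and prove the theorems.

\subsubsection{Notation}
The constants $c,C>0$ may change between occurrences and never depend on $x$ or on the scales $t,M,S$ below. We write $B(z,r)$ for a Euclidean ball, and `whp' for `with probability tending to one as $|x|\to\infty$'. By regular variation,
\begin{equation}\label{eq:tail}
\pr(W>w)=w^{-2\nu+o(1)},\qquad \pr(w<W\le2w)=w^{-2\nu+o(1)}\qquad(w\to\infty).
\end{equation}
For IGIRG, expected sums over distinct vertices are computed with the Mecke formula.

\section{Optimising the plan}\label{sec:plans}

We start with two simple facts that are needed for embedding plans. Consider a set of stations $I=\{0=i_0<\dots<i_m=n\}$. Its \emph{entropy} and \emph{price} are
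\[
H(I):=\sum_{l=1}^m s_{i_{l-1},i_l}-1,\qquad \Psi_\bp(I):=2\nu\sum_{i\in I}u_i+\sum_{k\notin\Gamma:\ k-1,k\in I}\psi_k .
\]
Note that $\Psi_{\lambda\bp}=\lambda\Psi_\bp$.

\begin{lemma}\label{lem:price}
In a $\bp$-plan, $\Psi_\bp(I)\le H(I)$ for every $I$.
\end{lemma}
\begin{proof}
For each pair $(i_{l-1},i_l)$ use (P3) if the pair is a link, and (P2) otherwise. By (P1) we have $u_0=u_n=0$, so the left-hand sides add up to $1+2\nu\sum_{i\in I}u_i$.
\end{proof}

A plan is \emph{grounded} if its first and last steps are gaps and both stations of every gap have $u_i=0$.

\begin{lemma}\label{lem:ground}
If $\nu\ge1/2$ and $b\le1$, then $\Delta_\star(\bp)$ is the infimum over grounded plans.
\end{lemma}
\begin{proof}
Let $k$ be a gap with $u_{k-1}>0$. Insert after station $k-1$ a new station with $u=0$ and $\phi=\phi_{k-1}^-$. Join it to station $k-1$ by a link of length $u_{k-1}\le1/(2\nu)\le1$, and to station $k$ by the old gap. For the new link, (P3) reads $0\le(1-b)u_{k-1}$, and this also gives (P2). Every other instance of (P2) that involves the new station follows from the instance with station $k-1$ in its place. The right end of a gap is treated symmetrically, with $\phi=\phi_k^+$. Finally, duplicate the first and the last station and join each to its copy by a very short gap. This changes the dimension by an arbitrarily small amount.
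\end{proof}

\subsection{A lower bound on the dimension}

\begin{proposition}\label{prop:dimlower}
Let $a\in(1,2)$ satisfy $a\le\alpha$ and $a(1-\nu)\le b$. Then $\Delta_\star(\bp)\ge D(a/2)$.
\end{proposition}
\begin{proof}
Let $\Delta=D(a/2)$ and let $q$ be the conjugate exponent, $1/q+1/\Delta=1$. Then $a^q=2$. Fix a plan and put $v_i=\nu u_i$. For a link $k$, write $U=u_{k-1}+u_k$ and $e_k=(s_k-\nu U)_+$. We have $\psi_k\ge0$ and $\psi_k\ge bU+a(s_k-U)\ge a(s_k-\nu U)$, so $\psi_k\ge ae_k$. With (P3) this gives
\begin{equation}\label{eq:link}
\phi_k-\phi_{k-1}\le-(a-1)e_k,\qquad s_k\le e_k+v_{k-1}+v_k .
\end{equation}
Let $T_{i,j}=(\sum_{k\in\Gamma,\,i<k\le j}s_k^\Delta)^{1/\Delta}$. We prove by induction on $j-i\ge0$ that there are $x,y\in[0,1]$ with
\begin{equation}\label{eq:IH}
\phi_j-\phi_i\le T_{i,j}\Big(1-\frac{x^q+y^q}2\Big)^{1/q}-(1-x)v_i-(1-y)v_j .
\end{equation}
The case $(i,j)=(0,n)$ then gives $\sum_{k\in\Gamma}s_k^\Delta\ge1$, which proves the proposition.

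If $i=j$, take $x=y=1$. Otherwise let $k$ be a longest step between $i$ and $j$. If $k$ is a gap, then $s_k\le T_{i,j}$, and (P2) gives \eqref{eq:IH} with $x=y=0$. So suppose that $k$ is a link, and abbreviate
\[
G=\phi_j-\phi_i,\quad G_1=\phi_{k-1}-\phi_i,\quad G_2=\phi_j-\phi_k,\quad R_1=v_{k-1}-v_i,\quad R_2=v_k-v_j .
\]
From \eqref{eq:link}, and from (P2) for the pairs $(k-1,j)$, $(i,k)$ and $(i,j)$, we obtain
\[
G\le G_1+G_2-(a-1)e_k,\quad G\le G_1+R_2+e_k,\quad G\le R_1+G_2+e_k,\quad G\le R_1+R_2+e_k .
\]
Given $p_1,p_2\in[1/a,1]$, average these four inequalities with the respective weights $\min\{p_1,p_2\}$, $(p_1-p_2)_+$, $(p_2-p_1)_+$ and $1-\max\{p_1,p_2\}$. The coefficient of $e_k$ is $1-a\min\{p_1,p_2\}\le0$. Therefore
\begin{equation}\label{eq:split}
G\le\big(p_1G_1+(1-p_1)R_1\big)+\big(p_2G_2+(1-p_2)R_2\big).
\end{equation}
Let $(x_1,y_1)$ satisfy \eqref{eq:IH} for the pair $(i,k-1)$, and choose $p_1=\max\{1/a,1/(2-y_1)\}$. We claim that $p_1^q(2-y_1^q)\le1$. For $p_1=1/a$ this follows from $a^q=2$. For $p_1=1/(2-y_1)$ it is the convexity inequality $y_1^q+(2-y_1)^q\ge2$. Now insert \eqref{eq:IH} into the first bracket of \eqref{eq:split}. The coefficient of $v_{k-1}$ is $1-p_1(2-y_1)\le0$. So, with $x:=p_1x_1$,
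\[
p_1G_1+(1-p_1)R_1\le T_{i,k-1}\Big(\frac{1-x^q}2\Big)^{1/q}-(1-x)v_i .
\]
By the mirror argument there are $p_2$ and $y\in[0,1]$ for which the second bracket is at most $T_{k,j}((1-y^q)/2)^{1/q}-(1-y)v_j$. Since $T_{i,k-1}^\Delta+T_{k,j}^\Delta=T_{i,j}^\Delta$, H\"older's inequality yields \eqref{eq:IH}.
\end{proof}

\subsection{Explicit plans}

\begin{proposition}[Short bridges]\label{prop:short}
Let $\nu>1/2$, and let $\gamma$ be one of
\[
\textup{(a)}\ \ \frac\alpha2,\qquad \textup{(b)}\ \ \frac{\alpha(2\nu-1)+b}{2\nu},\qquad \textup{(c)}\ \ 2\nu-1+b .
\]
If $\gamma<1$, then there is a grounded $\bp$-plan of dimension $D(\gamma)$.
\end{proposition}
\begin{proof}
We list the intervals $[\phi_i^-,\phi_i^+]$, which determine $\phi_i$ and $u_i$, and the step lengths. Put $u'=1-1/(2\nu)$. In each case the gaps are the first and the last step.
\begin{center}
\renewcommand{\arraystretch}{1.2}
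\begin{tabular}{lll}
 & intervals & lengths\\\hline
(a) & $\{0\},\ \{\gamma\},\ \{1-\gamma\},\ \{1\}$ & $\gamma,1,\gamma$\\
(b) & $\{0\},\ \{\gamma\},\ [0,1],\ \{1-\gamma\},\ \{1\}$ & $\gamma,1,1,\gamma$\\
(c) & $\{0\},\ \{\gamma\},\ [b,\gamma],\ [0,1],\ [1-\gamma,1-b],\ \{1-\gamma\},\ \{1\}$ & $\gamma,u',1,1,u',\gamma$
\end{tabular}
\end{center}
Condition (P1) is clear, and it implies (P2) across any step of length $1$. The remaining cases of (P2) read $\gamma\le\gamma$ or $0\le u'$, up to enlarging the right-hand side. The links of length $1$ have $\psi_k=\alpha$ in (a), $\psi_k=b/(2\nu)+\alpha u'=\gamma$ in (b), and $\psi_k=b$ in (c). Each satisfies (P3) with equality. For the two other links in (c), (P3) reads $0\le(1-b)u'$. Finally, $2\gamma^{D(\gamma)}=1$.
\end{proof}

Plan (a) is Biskup's bridge, and plan (c) is the hub bridge from the introduction. Near explosion we use towers of hubs, whose heights follow the marks on a binary ruler.

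\begin{proposition}[Towers]\label{prop:towers}
Let $\nu<1$, $\rho:=b-(1-\nu)>0$ and $\delta:=(1-\nu)/4$. If $m$ is an integer with $\log_2(4/\delta)<m\le\delta^3/(8\rho)$, then for every $\alpha$,
\[
\Delta_\star(\bp)\le\frac m{m-\log_2(4/\delta)} .
\]
\end{proposition}
\begin{proof}
Let $N=2^m$, $K=2/\delta$ and $\theta=1-\delta$. We describe the plan with all of $\phi_i,u_i,s_k$ multiplied by $N$. For an integer $0<y<N$, let $g(y)$ be the largest power of two dividing $y$, and set
\[
U_y=\min\{Kg(y),\,y,\,N-y\}.
\]
Tower $y$ is a sequence of stations whose values of $u$ are
\[
\theta^rU_y,\dots,\theta U_y,\ U_y,\ U_y,\ \theta U_y,\dots,\theta^rU_y,
\]
where $r\ge0$ is minimal with $\theta^rU_y\le K$. Towers $0$ and $N$ are single stations with $u=0$. We traverse the towers in order. Steps inside a tower are links of length $s_k=u_{k-1}+u_k\le N$, and steps between towers are gaps of length $2K<N$. Along a link we let $\phi$ drop by $\rho s_k$, so (P3) holds with equality. Along each gap we let $\phi$ rise by the same amount, chosen so that $\phi_0=0$ and $\phi_n=N$. The construction is symmetric under reversing the order and replacing $\phi$ by $N-\phi$.

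\emph{Condition (P1).} The drop in tower $y$ is at most $4\rho U_y/\delta$, and $\sum_{z\le y}g(z)\le my$. So towers $1,\dots,y$ together drop by at most $8\rho my/\delta^2\le\delta y$, and the rise along a gap lies in $[1,1+\delta]$. A station $i$ in tower $y\le N/2$ therefore satisfies
\[
(1-\delta)y\le\phi_i\le(1+\delta)y,\qquad \nu u_i\le(1-4\delta)y .
\]
This and the symmetry give (P1).

\emph{Condition (P2).} The middle link of tower $N/2$ has length $N$, so (P1) settles all pairs on opposite sides of it. By symmetry, let $i<j$ lie to its left, in towers $y\le y'$. Put $V=s_{i,j}/(2-\delta)$. Every step satisfies $s_k\ge(2-\delta)\max\{u_{k-1},u_k\}$, so $u_i,\dots,u_j\le V$. If $y=y'$, then $\phi_j^+-\phi_i^-\le2\nu V\le s_{i,j}$.

If $y<y'$, there is a gap between $i$ and $j$, so $V\ge K$. Let $g$ be the least power of two with $Kg>V$; then $g\le\delta V$. A multiple $z$ of $g$ with $\max\{y,V\}<z<y'$ would have $U_z>V$, which is impossible. Hence $y'\le\max\{y,V\}+\delta V$, and
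\[
\phi_j^+-\phi_i^-\le
\begin{cases}
(1+\delta)\delta V+2\nu V&\text{if }y\ge V,\\
(1+\delta)^2V+\nu V&\text{if }y<V,
\end{cases}
\]
where in the second case we used $\phi_i^-\ge0$. As $\nu=1-4\delta$, both bounds are at most $(2-\delta)V=s_{i,j}$.

After dividing by $N$, we have a plan with $N$ gaps of length $4/(\delta N)$. Its dimension is the stated bound.
\end{proof}

\section{The lower bound: cheap paths are plans}\label{sec:lower}

\begin{setting}\label{set:lower}
Consider IGIRG or SFP under $\pr_x$, with $\tau>2$, $\alpha\in(1,\infty]$, $\mu\ge0$ and $2b>3-\tau$. Assume only the upper bound in \eqref{eq:L}; after enlarging $c_2$ it holds for all $r\ge0$. Fix $\lambda\in(0,1)$ and $\Delta>0$, and let $t=(\log|x|)^\Delta$. For vertices $z,z'$ put
\[
u(z)=\lfloor\log W_z\rfloor,\qquad r(z,z')=\big\lceil d\log\max\{|z-z'|,1\}\big\rceil .
\]
\end{setting}

\begin{proposition}\label{prop:lower}
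In Setting~\ref{set:lower}, if $\Delta<\Delta_\star(\lambda^2\bp)$, then whp $d_\calC(0,x)\ge t$.
\end{proposition}

We first show by a standard exponential moment bound that cheap paths have few edges, none of them extreme. The \emph{size} of an edge $zz'$ is $1+u(z)+u(z')+r(z,z')$. The size $\sigma(\pi)$ of a path $\pi$ is the sum of the sizes of its edges.

\begin{lemma}\label{lem:size}
Whp every path from $0$ to $x$ of cost at most $t$ has size at most $Ct$.
\end{lemma}
\begin{proof}
Since $2(1-b)<\tau-1$, we can fix $\zeta\in(0,\alpha-1)$ with $\E[W^{2(1-b+2\zeta)}]<\infty$. For $\theta>0$,
\[
\E\big[e^{-\theta L(ww')^\mu}\big]=\int_0^\infty e^{-r}F_L\Big(\frac r{\theta(ww')^\mu}\Big)\,dr\le C\theta^{-\beta}(ww')^{-b}.
\]
The sum or integral over $z$ of $h(z,w,w')\max\{|z|^d,1\}^\zeta$ is at most $C(ww')^{1+\zeta}$. So in the expected sum of $e^{\zeta\sigma(\pi)-\theta\calC(\pi)}$ over $m$-edge paths $\pi$ that start at $0$ and avoid $x$, each edge contributes at most $C\theta^{-\beta}(ww')^{1-b+2\zeta}$. Each weight occurs in at most two edges. Thus the expected sum is at most $(C\theta^{-\beta})^m\le2^{-m}$ for a large constant $\theta$.

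By Markov's inequality, with probability at least $1-e^{-t}$ all such paths satisfy $\zeta\sigma(\pi)\le\theta\calC(\pi)+t$. The same holds with $0$ and $x$ exchanged. Whp $0x$ is not an edge. A longer path from $0$ to $x$ is covered by the two paths obtained by deleting its first or its last edge.
\end{proof}

A \emph{type} of length $m\ge1$ consists of integers $u_0,\dots,u_m,r_1,\dots,r_m\in[0,t^2]$ and a set $E\subseteq\{1,\dots,m\}$. It \emph{occurs} if there are distinct vertices $0=z_0,\dots,z_m=x$ such that
\begin{itemize}
\item $u(z_k)=u_k$ and $r(z_{k-1},z_k)\le r_k$ for all $k$;
\item for $k\in E$ we have $r(z_{k-1},z_k)=r_k$, and $z_{k-1}z_k$ is an edge of cost at most $t$.
\end{itemize}
Let $C_0=3$ if $\alpha<\infty$, and $C_0=3+|\log c'|$ if $\alpha=\infty$.

\begin{lemma}\label{lem:types}
Whp every type that occurs, of any length $m$, satisfies
\begin{equation}\label{eq:types}
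\sum_{k=1}^mr_k-\max_kr_k-2\lambda\nu\sum_{k=0}^mu_k-\sum_{k\in E}\psi(u_{k-1}+u_k,r_k-C_0)\ge-(\beta+8)m\log t .
\end{equation}
\end{lemma}
\begin{proof}
Fix a type and an index $k^*$ maximising $r_k$. Choose $z_1,\dots,z_{k^*-1}$ successively starting from $0$, and $z_{m-1},\dots,z_{k^*}$ successively starting from $x$. The number, or volume, of choices is at most $\prod_{k\ne k^*}Ce^{r_k}$. By \eqref{eq:tail}, the $k$-th weight is as required with probability at most $Ce^{-2\lambda\nu u_k}$. Given positions and weights, the edges $k\in E$ are independent. Each is present with cost at most $t$ with probability at most $Ct^\beta\exp(-\psi(u_{k-1}+u_k,r_k-C_0))$.

So the type occurs with probability at most $(Ct^\beta)^m$ times the exponential of the left-hand side of \eqref{eq:types}. For large $t$ there are at most $t^{7m}$ types of length $m$. Hence the probability that a type violating \eqref{eq:types} occurs is at most $\sum_{m\ge1}(C/t)^m\to0$.
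\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $|x|$ be large, and suppose that the conclusions of both lemmas hold. Assume that there is a path $0=z_0,\dots,z_n=x$ of cost at most $t$. We turn it into a $\lambda^2\bp$-plan of too small a dimension. Put
\[
u_i=u(z_i),\quad r_k=r(z_{k-1},z_k),\quad r_{i,j}=\max_{i<k\le j}r_k,\quad R=r_{0,n},\quad \tilde\psi_k=\psi(u_{k-1}+u_k,r_k-C_0).
\]
All of $n,u_i,r_k$ are at most $Ct$, and $R\ge d\log(|x|/n)\ge\frac12\log|x|$.

\emph{Step 1: potentials.} By the triangle inequality, $r(z_i,z_j)\le r_{i,j}+\lceil d\log n\rceil$. Let $B=(\beta+8)\log t+\lceil d\log n\rceil=O(\log t)$, and for $i<j$ define
\[
g(i,j)=r_{i,j}+B-\lambda\nu(u_i+u_j)-\tilde\psi_j\mathbf 1_{\{j=i+1\}} .
\]
Any subsequence $0=i_0<\dots<i_m=n$ yields a type that occurs. In it, the pairs with $i_l=i_{l-1}+1$ form $E$ and keep their length, and the other pairs get length $r_{i_{l-1},i_l}+\lceil d\log n\rceil$. The largest length is at least $R$, so \eqref{eq:types} implies
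\begin{equation}\label{eq:gsum}
\sum_{l=1}^mg(i_{l-1},i_l)\ge R+\lambda\nu(u_0+u_n).
\end{equation}
Set $\phi_0=\lambda\nu u_0$ and $\phi_j=\min_{i<j}(\phi_i+g(i,j))$, and write $\phi_i^\pm=\phi_i\pm\lambda\nu u_i$. Then $\phi_0^-=0$ and
\begin{equation}\label{eq:approx}
\phi_j^+-\phi_i^-\le r_{i,j}+B-\tilde\psi_j\mathbf 1_{\{j=i+1\}}\qquad(i<j).
\end{equation}
Moreover, \eqref{eq:gsum} says that $\phi_n^-\ge R+\phi_0^+$. Together with \eqref{eq:approx} for $(0,n)$, this gives $[\phi_0^-,\phi_0^+]\subseteq[0,B]$ and $[\phi_n^-,\phi_n^+]\subseteq[R,R+B]$. Applying \eqref{eq:approx} to $(0,i)$ and $(i,n)$, we see that all the intervals $[\phi_i^-,\phi_i^+]$ lie in $[-B,R+B]$.

\emph{Step 2: removing the error.} Give step $k$ the length $s_k=r_k+2B$. Add a new first station with $\phi=-B$ and a new last station with $\phi=R+B$. Both have $u=0$ and are attached by gaps of length $2B$. Then (P2) holds. For two old stations this is \eqref{eq:approx}. For pairs with a new station it follows from \eqref{eq:approx} and the bounds on the intervals of stations $0$ and $n$, since the new stations lie within $B$ of $\phi_0^-$ and $\phi_n^+$.

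Replace each $u_i$ by $u_i/\lambda$, so that $\phi_i^\pm$ are the interval endpoints for the parameters $\lambda^2\bp$. Declare an old step a gap if $r_k\le3B/(1-\lambda)$, and a link otherwise. A link satisfies $\lambda s_k\le r_k-C_0$. With $U=u_{k-1}+u_k$ in the old values, its price for $\lambda^2\bp$ is therefore
\[
\lambda bU+\lambda\alpha(\lambda s_k-U)_+\le\tilde\psi_k ,
\]
and (P3) follows from \eqref{eq:approx}.

Shift $\phi$ by $B$ and divide all numbers by $R+2B=\max_ks_k$. The result is a $\lambda^2\bp$-plan with at most $Ct$ gaps, each of length at most $C\log t/\log|x|$. Hence
\[
\Delta_\star(\lambda^2\bp)\le\frac{\log(Ct)}{\log\big(\log|x|/(C\log t)\big)}=\Delta+o(1),
\]
a contradiction for large $|x|$.
\end{proof}

\section{The upper bound: embedding a plan}\label{sec:upper}

\begin{setting}\label{set:upper}
Consider IGIRG or SFP with $\tau\in(2,3)$ and \eqref{eq:L}. Fix $\lambda>1$ and a grounded $\lambda^2\bp$-plan with $n$ steps, and put $s_{\min}=\min_ks_k$. Let $M$ be large and let $\chi\le(\log M)^2$ be a positive integer. The \emph{cell} $q\in\Z^d$ is $q+[0,1)^d$. Its \emph{colour}, and that of the vertices in it, is the first coordinate of $q$ modulo $\chi$.
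\end{setting}

Each round of the recursion will use its own colours. This takes the place of the nets and the multi-round exposure in \cite{KLLS}. We use Janson's inequality in the following form \cite[Theorem 2.18(ii)]{JLR}. Let the elements of a finite set be present independently, let $(A_\iota)$ be a family of non-empty subsets, and let $Z$ count those that are fully present. Then
\begin{equation}\label{eq:janson}
\pr(Z=0)\le\exp\big(-\E[Z]^2/\Sigma\big),\qquad \Sigma:=\sum_{\iota,\iota':\,A_\iota\cap A_{\iota'}\ne\emptyset}\pr(A_\iota\cup A_{\iota'}\text{ is present}),
\end{equation}
where the sum is over ordered pairs and includes $\iota=\iota'$.

\begin{lemma}[One round]\label{lem:embed}
There are $K,\zeta>0$, depending only on the model, $\lambda$ and the plan, such that the following holds for large $M$. Let $S\ge K\log M$, let $Q$ be an axis-parallel cube of volume at least $e^S$, and let $z_0,z_n\in Q$ be points with $|z_0-z_n|_\infty^d\le e^S$. Assign distinct colours to the stations $1,\dots,n-1$. With probability at least $1-\exp(-e^{\zeta S})$ there are vertices $z_1,\dots,z_{n-1}\in Q$ of these colours such that
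\begin{itemize}
\item[(i)] $W_{z_i}\in(w_i,2w_i]$, where $w_i=Me^{u_iS}$;
\item[(ii)] $|z_k-z_{k-1}|_\infty^d\le e^{s_kS}$ for every gap $k$;
\item[(iii)] $z_{k-1}z_k$ is an edge of cost at most $(2M)^{2\mu}$ for every link $k$.
\end{itemize}
\end{lemma}
\begin{proof}
By (P1) and (P2), some step $k^*$ has length $1$, and it is a link. Let $q_0,q_n$ be the cells of $z_0,z_n$. A \emph{configuration} is a sequence of cells $q_1,\dots,q_{n-1}\subseteq Q$ of the assigned colours with
\[
|q_k-q_{k-1}|_\infty\le e^{s_kS/d}-2\qquad\text{for all }k\ne k^* .
\]
Then also $|q_{k^*}-q_{k^*-1}|_\infty\le ne^{S/d}$. Take $K\ge d/s_{\min}$, so that $e^{s_kS/d}\ge M$. Choosing the cells from both ends towards $k^*$, we see that the number of configurations is
\begin{equation}\label{eq:count}
N\ge(c/\chi)^n\prod_{k\ne k^*}e^{s_kS}.
\end{equation}

Call a cell of the colour of station $i$ \emph{occupied} if it contains a vertex with weight in $(w_i,2w_i]$, and select one such vertex. Cells are occupied independently, with a probability $\pi_i\ge w_i^{-2\lambda\nu}$ by \eqref{eq:tail}. Let $k$ be a link, and consider two occupied cells that appear as $q_{k-1},q_k$ in some configuration. The selected vertices $z,z'$ satisfy
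\[
\frac{W_zW_{z'}}{|z-z'|^d}\ge cM^2e^{(u_{k-1}+u_k-s_k)S}.
\]
So with probability at least $p_k:=ce^{-\psi_kS}$, where $\psi_k$ is the price for $\bp$, they are adjacent and $L_{zz'}\le e^{-\mu(u_{k-1}+u_k)S}$. In that case (iii) holds. Thin these events to probability exactly $p_k$, and toss fresh $p_k$-coins for pairs that are not both occupied. We obtain independent variables indexed by cells and pairs of cells. A configuration whose $n-1$ cell variables and whose link variables all equal $1$ gives the required vertices. Let $Z$ count these configurations.

Fix a configuration and a set $I\supsetneq\{0,n\}$ of stations. We count the configurations that agree with it exactly on $I$. Between any two consecutive elements of $I$, choose the cells from both ends towards a longest step, taking $k^*$ when it is available. By \eqref{eq:count}, the number is at most
\[
C\exp\Big(S\sum_ks_k-S\sum_ls_{i_{l-1},i_l}\Big)\le C\chi^nNe^{-SH(I)} .
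\]
Distinct stations have distinct colours, so two such configurations share exactly the variables of the inner stations of $I$ and of the links within $I$. These are all $1$ with probability at least $M^{-C}e^{-\lambda S\Psi_\bp(I)}$. Therefore
\[
\frac\Sigma{\E[Z]^2}\le M^C\sum_{I\supsetneq\{0,n\}}\exp\big(-S(H(I)-\lambda\Psi_\bp(I))\big).
\]
Lemma~\ref{lem:price} gives $\lambda^2\Psi_\bp(I)\le H(I)$. Also $H(I)\ge s_{\min}$, because the sum defining $H(I)$ has at least two terms and one of them equals $1$. With $2\zeta:=(1-1/\lambda)s_{\min}$ and $K$ large, the right-hand side is at most $e^{-\zeta S}$. Now apply \eqref{eq:janson}.
\end{proof}

The gaps left at the end of the recursion are filled by a crude local path.

\begin{lemma}[Short distances]\label{lem:local}
Let $K\ge1$ and $\zeta'=(3-\tau)/4$, and let $M$ be large. Condition on two vertices $y,y'$ with $|y-y'|\le M^K$ and with given weights in $(M/2,2M]$. With probability at least $1-\exp(-M^{\zeta'})$, they are joined by a path in $B(y,M^{K+2})$ of cost at most $M^{K+2\mu+1}$ whose inner vertices have colour $0$.
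\end{lemma}
\begin{proof}
Tile $\R^d$ by boxes of side $\lfloor M^{(2-\zeta')/d}\rfloor$ that are unions of cells. Take a shortest sequence $B_1,\dots,B_m$ of adjacent boxes with $y\in B_1$ and $y'\in B_m$; then $m\le CM^K$. A \emph{candidate} is a vertex other than $y,y'$ with colour $0$ and weight in $(M,2M]$. By \eqref{eq:tail}, the expected number of candidates in a box is $M^{3\zeta'+o(1)}$. By Chernoff's bound, all $m$ boxes contain at least $M^{2\zeta'}$ candidates, except with probability $m\exp(-M^{2\zeta'})$.

Two vertices of weight above $M/2$ in equal or adjacent boxes are joined by an edge with $L\le t_0$ with probability at least some $c>0$. Starting at $y$, follow such edges to a candidate in $B_1$, then to one in $B_2$, and so on. In $B_m$, look for a candidate that also has such an edge to $y'$. Each stage examines new pairs and fails with probability at most $(1-c^2)^{M^{2\zeta'}}$. The resulting path has $m+1$ edges of cost at most $t_0(2M)^{2\mu}$.
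\end{proof}

\section{Connecting the endpoints}\label{sec:end}

The vertices $0$ and $x$ have typical weights, so Lemma~\ref{lem:local} does not apply to them directly.

\begin{lemma}\label{lem:end}
Let $\tau\in(2,3)$, $K\ge2$ and $z\in\{0,x\}$. Let $M=M(x)\to\infty$ be a power of two with $M^K<|x|$. Then whp either $z\notin\calC_\infty$, or $z$ is joined to every vertex of $B(z,M^K)$ with weight in $(M,2M]$ by a path in $B(z,M^{K+4})$ of cost at most $M^{K+2\mu+3}$.
\end{lemma}
\begin{proof}
By symmetry let $z=0$, and first condition only on $0\in\calV$. Put $M_j=2^j$. Let $\mathcal A_j$ be the event that both of the following hold.
\begin{itemize}
\item The ball $B(0,M_j^K)$ contains a vertex $v_j$ with weight in $(M_j,2M_j]$.
\item Any two vertices of this ball with weights in $(M_j/2,2M_j]$ are joined by a path in $B(0,M_j^{K+4})$ of cost at most $M_j^{K+2\mu+2}$.
\end{itemize}
By \eqref{eq:tail}, Lemma~\ref{lem:local} with $\chi=1$, and a union bound over pairs, $\sum_j\pr(\mathcal A_j^c)<\infty$. So almost surely $\mathcal A_j$ holds for all $j\ge j_0$, for some random $j_0$. For $j>j_0$, the event $\mathcal A_j$ connects $v_{j-1}$ to $v_j$. Hence $v_{j_0}$ lies in the unique infinite component.

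If $0\in\calC_\infty$, some finite path joins $0$ to $v_{j_0}$. Continue it through $v_{j_0+1},\dots,v_j$, and use $\mathcal A_j$ once more to reach the desired vertex. The costs form a geometric sum, so the claim holds for $M=M_j$ and all large $j$, almost surely.

For IGIRG it remains to add the vertex $x$. This destroys no path. It moves $0$ into $\calC_\infty$ only if $x$ is adjacent to the previously finite component of $0$. By dominated convergence, this has probability $o(1)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Take the model and the plan of Setting~\ref{set:upper}, and suppose that $\sum_{k\in\Gamma}s_k^\Delta\le1$. Let $\eps>0$, and let $Q\ni0,x$ be an axis-parallel cube of side $\xi\in[|x|,|x|^2]$. Then whp either $\{0,x\}\not\subseteq\calC_\infty$, or there is a path from $0$ to $x$ of cost at most $(\log\xi)^{\Delta+\eps}$ that stays within distance $\log\xi$ of $Q$.
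\end{proposition}
\begin{proof}
Take $K\ge2$ from Lemma~\ref{lem:embed}, and put $S_0=d\log\xi$. Let $M$ be a power of two in $[S_0^\delta,2S_0^\delta)$, where $\delta>0$ is small in terms of $K$, $\mu$ and $\eps$.

A \emph{task} is a triple $(y,y',S)$ with $y,y'\in Q$ and $|y-y'|_\infty^d\le e^S$. It is \emph{final} if $S<K\log M$. We start with the task $(0,x,S_0)$. In each round we apply Lemma~\ref{lem:embed} to every task $(y,y',S)$ that is not final. We keep the links found, and replace the task by the tasks $(z_{k-1},z_k,s_kS)$, $k\in\Gamma$.

Since gaps have length less than $1$, there are $O(\log S_0)$ rounds. So with $\chi=O(\log S_0)\le(\log M)^2$ colours, each round can use its own $n-1$ non-zero colours. The sum of $S^\Delta$ over the current tasks never increases, and every task has $S\ge s_{\min}K\log M\ge1$. Hence there are at most $S_0^\Delta$ tasks at any time.

The tasks of a round are determined by the vertices of previously used colours and the edges among them. They are thus independent of what Lemma~\ref{lem:embed} examines in that round. (In IGIRG we ignore the two added points here.) By a union bound, some application fails with probability at most
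\[
CS_0^\Delta\log S_0\cdot\exp(-M^{\zeta K})=o(1).
\]

We now have a broken walk from $0$ to $x$ with $O(S_0^\Delta\log S_0)$ links and at most $S_0^\Delta$ final tasks. The two ends of a final task are at distance at most $M^{K+1}$. As the plan is grounded, they are vertices of non-zero colour with weights in $(M,2M]$, except for the start $0$ of the first task and the end $x$ of the last. Nothing has been revealed about vertices of colour $0$ or their edges. So by Lemma~\ref{lem:local} with $K+1$ and a union bound, whp all final tasks but the first and the last can be completed. If $0,x\in\calC_\infty$, then whp Lemma~\ref{lem:end} with $K+1$ completes these two.

The resulting walk costs $O(S_0^\Delta\log S_0\cdot M^{K+2\mu+4})$ and stays within distance $M^{K+5}$ of $Q$. For small $\delta$ these bounds imply the claim.
\end{proof}

\subsection{Proof of the Main Theorems}

We first record a consequence of Proposition~\ref{prop:dimlower}:
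\begin{equation}\label{eq:lowerlimit}
\Delta_\star^-\ge D(a/2)\qquad\text{whenever }a\in(1,2),\ a<\alpha\text{ and }a(1-\nu)<b .
\end{equation}
Indeed, the strict inequalities remain true for $\lambda\bp$ when $\lambda$ is close to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In the polylogarithmic phase, $\min\{\alpha,\mu/\mex\}\in(1,2)$. Letting $a$ increase to this number in \eqref{eq:lowerlimit} gives the lower bounds in (i) and (ii). Applying Proposition~\ref{prop:short} to $\lambda\bp$ and letting $\lambda\downarrow1$ gives the upper bounds $D(\alpha/2)$ in (i) and $D(\ghub)$ in (ii).

In (i) we have $\tau-1+b\ge2\nu+\alpha(1-\nu)\ge\alpha$, so $\Delta_0=D(\alpha/2)$. In (ii) we have $2b<\alpha(3-\tau)$ and $b<3-\tau$. These two inequalities are equivalent to
\[
\frac{\alpha(\tau-2)+b}{\tau-1}<\frac\alpha2\quad(\text{for }\alpha<\infty)\qquad\text{and}\qquad\tau-2+b<\frac{\tau-1+b}2<1,
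\]
respectively. Hence $\ghub<1$ and $D(\ghub)<\Delta_0$.

For (iii), note that $\rho=\beta(\mu-\mex)$ in Proposition~\ref{prop:towers}. For small $\rho$, the integer $m=\lfloor\delta^3/(9\rho)\rfloor$ satisfies its hypotheses strictly, and hence also for $\lambda\bp$ with $\lambda$ close to $1$. This gives $\Delta_\star^+\le1+O(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Proposition~\ref{prop:lower} with $\lambda$ close to $1$, together with \eqref{eq:positive}.

For the upper bound we need, for some $\lambda>1$, a grounded $\lambda^2\bp$-plan of dimension less than $\Delta_\star^++\eps/2$. If $b<1$, Lemma~\ref{lem:ground} provides one. If $b\ge1$, then $\alpha<2$ and $b\ge\alpha(1-\nu)$, so by Theorem~\ref{thm:explicit}(i) we can take plan (a) of Proposition~\ref{prop:short}. Now apply Proposition~\ref{prop:upper} with $\xi=|x|$ and $\eps/2$, and use \eqref{eq:positive}.

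On each ray, $\Delta_\star$ is monotone and so has at most countably many jumps. By monotonicity in all coordinates, $\Delta_\star^+$ is upper and $\Delta_\star^-$ is lower semicontinuous. The set where they differ is therefore Borel, and it is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finitevar}]
Here $1-\nu<0\le b$, so \eqref{eq:lowerlimit} applies to every $a\in(1,\alpha)$. Since $2b>3-\tau$, Proposition~\ref{prop:lower} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
All costs are non-decreasing in $\mu$, so (i) follows from Theorems~\ref{thm:main} and~\ref{thm:explicit}(iii). In (ii), \eqref{eq:lowerlimit} applies to every $a\in(1,2)$. Thus $\Delta_\star^-=\infty$, and Proposition~\ref{prop:lower} applies to every $\Delta$.

For (iii) we use the reduction in \cite[Section 6.1]{KLLS}. With probability tending to one, the largest component of $G_n$ has linear size and lies in $\calC_\infty$. So it suffices to treat two independent uniform points of $Q_n$, conditioned to be vertices of $\calC_\infty$. Let $Q$ be obtained from $Q_n$ by removing a boundary layer of width $\log n$. With probability tending to one, the two points lie in $Q$ and are at distance at least $n^{1/d}/\log n$. The lower bound holds because $G_n$ is a subgraph of IGIRG. The upper bound follows from Proposition~\ref{prop:upper}, applied to a cube of side $\xi\ge|x|$ inside $Q$, or to $Q$ itself; its proof uses only that $\xi\ge|x|_\infty$. The path it provides stays in $Q_n$.
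\end{proof}

\end{document}
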